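# Independent Set and Feedback Vertex Set for Graphs of Bounded Sim-Width: Finding Containers for Cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every $k$, Max Weight Independent Set is polynomial-time solvable on graphs given with a decomposition of sim-width at most $k$. The complexity of this problem was raised when sim-width was introduced [Kang et al., TCS 2017], and the best known running time was quasipolynomial [Bergougnoux et al., WG 2023]. We obtain the same result for finding a maximum-weight induced subgraph that is list $r$-colourable, or that has bounded treewidth and satisfies a fixed $\mathsf{CMSO}_2$ sentence. This covers Feedback Vertex Set, Even Cycle Transversal and Odd Cycle Transversal. All our algorithms follow from one structural theorem: at each cut of the decomposition, polynomially many sets suffice to separate the two sides of every independent set.

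## 1 Introduction

Let $A$ and $B$ be disjoint sets of vertices of a graph $G=(V,E)$. An *induced matching between $A$ and $B$* is a set of pairwise disjoint edges, each with one end in $A$ and one in $B$, such that no other edge of $G$ joins two of their ends. We write $\mathrm{sim}(A,B)$ for the maximum size of such a matching.

A *layout* of $G$ is a rooted tree whose leaves are the vertices of $G$ and whose other nodes have two children each. For a node $x$, let $V_x$ be the set of leaves of the subtree rooted at $x$. The *width* of the layout is the maximum of $\mathrm{sim}(V_x,V\setminus V_x)$ over all nodes $x$. The *sim-width* of $G$ is the minimum width of a layout. (A layout is a branch decomposition with a root inserted in one edge.)

If edges inside $A$ and inside $B$ are disregarded when deciding whether a matching is induced, we get the *mim-width* [23]. Sim-width is more general: chordal graphs and co-comparability graphs have sim-width at most $1$ but unbounded mim-width [16]. Our aim is to show that the classical induced subgraph problems remain tractable at this level of generality.

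Throughout, $n=|V|$. For $S\subseteq V$ we put $N(S)=\bigcup_{v\in S}N(v)$ and $N[S]=S\cup N(S)$. Two sets are *anticomplete* if they are disjoint and no edge joins them.

### 1.1 Known Results

Given a layout of bounded mim-width, Max Weight Independent Set [3, 7] and Feedback Vertex Set [15] can be solved in polynomial time. Kang, Kwon, Strømme and Telle [16] introduced sim-width, noted that Dominating Set is NP-complete for sim-width $1$, and asked for the complexity of Independent Set and 3-Colouring when sim-width is bounded.

Munaro and Yang [19] gave a polynomial-time algorithm for List $r$-Colouring. They also showed that a polynomial-time algorithm for Independent Set would carry over to independent packing problems. Bergougnoux, Korhonen and Razgon [5] solved Independent Set in quasipolynomial time on graphs of bounded sim-width, without needing a layout. To our knowledge, whether polynomial time is possible with a given layout has remained open.

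Polynomial-time algorithms are known for two more restrictive parameters. For *one-sided mim-width*, they are known for Independent Set and Feedback Vertex Set [5]. For *induced matching treewidth*, they are known for Independent Set [24], for Feedback Vertex Set [17], and for $\mathsf{CMSO}_2$-definable induced subgraphs of bounded treewidth [6]. Bounding either parameter bounds the sim-width [5].

### 1.2 New Polynomial-Time Results

We consider two families of problems. In both, the input includes a weight function $\mathfrak w:V\to\mathbb Q^+$. The integer $r$ and the $\mathsf{CMSO}_2$ sentence $\psi$ are fixed.

> **Max List $r$-Colourable Subgraph**
> *Instance:* a weighted graph $G$ and a list $L(v)\subseteq\{1,\dots,r\}$ for each vertex $v$.
> *Objective:* find a maximum-weight set $F$ such that $G[F]$ has a proper colouring from the lists.

> **Max $(r,\psi)$-Subgraph**
> *Instance:* a weighted graph $G$.
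> *Objective:* find a maximum-weight set $F$ such that $G[F]$ has treewidth at most $r$ and satisfies $\psi$, or report that there is none.

Max Weight Independent Set is a special case of both.

**Theorem 1.** *For all integers $k,r\ge1$, Max List $r$-Colourable Subgraph can be solved in polynomial time for graphs given with a layout of width at most $k$.*

**Theorem 2.** *For all integers $k,r\ge1$ and every $\mathsf{CMSO}_2$ sentence $\psi$, Max $(r,\psi)$-Subgraph can be solved in polynomial time for graphs given with a layout of width at most $k$.*

Both theorems are derived in Section 4 from the following result, which we prove in Section 3. Let $x$ be a node of a layout and $I$ an independent set. A *container for $I$ at $x$* is a set $A$ with $I\cap V_x\subseteq A\subseteq V_x$ that is anticomplete to $I\setminus V_x$.

**Theorem 3.** *There is a computable function $f$ with the following property. Given a graph with a layout of width at most $k$ and a node $x$, one can compute in time $n^{f(k)}$ a family $\mathcal R_x$ that includes a container at $x$ for every independent set.*

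One step of our proof resembles the method of Paesani, Paulusma and Rzążewski [20] for Feedback Vertex Set on $sP_3$-free graphs. They show that a solution has boundedly many complicated places, as otherwise these would supply many pairwise anticomplete private paths. They guess those places and treat each remaining piece as a single vertex of the *blob graph* of [13].

Their method works on the block-cut forest of a solution, and ours on the layout. Each subtree hanging off a path of the layout is treated as a single object. Pairwise anticomplete complicated pieces now supply private edges across a cut, so there are at most $k$ of them, and we can guess where they end. Two further arguments deal with the few subtrees that this leaves unresolved. The blob graph itself is used in Section 2.

Some other ingredients also have precedents. Induction by deleting the neighbourhood of an edge is used to count maximal independent sets of $sP_2$-free graphs [2, 10]. Covering all independent sets by few well-behaved sets appears in [12, 18], and dynamic programming over containers in [1]. Lemma 6 is a weaker analogue, for sim-width, of a lemma of Belmonte and Vatshelle [3] on mim-width.

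### 1.3 Implications

Forests and graphs without even cycles have treewidth at most $2$ and are definable in $\mathsf{CMSO}_2$. Bipartite graphs are the $2$-colourable ones. Hence Theorems 1 and 2 give the following; see also Table 1.

**Corollary 4.** *For every $k\ge1$, the weighted versions of Independent Set, Feedback Vertex Set, Even Cycle Transversal and Odd Cycle Transversal can be solved in polynomial time for graphs given with a layout of width at most $k$.*

| Bounded parameter | Independent Set | Feedback Vertex Set |
|---|---|---|
| mim-width | polynomial [3, 7] | polynomial [15] |
| one-sided mim-width | polynomial [5] | polynomial [5] |
| induced matching treewidth | polynomial [24] | polynomial [17] |
| sim-width | **polynomial** (previously quasipolynomial [5]) | **polynomial** |

*Table 1. Running times when a decomposition is given. The bold entries are new.*

The degree of the polynomial must depend on $k$ unless $\mathsf{FPT}=\mathsf{W[1]}$, because Independent Set is $\mathsf{W[1]}$-hard already when parameterized by mim-width [11].

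## 2 Blob Graph of Graphs With Small Sim-Width

A *blob* of $G$ is a nonempty set of vertices that induces a connected subgraph. In the blob graph $G^\circ$, the vertices are the blobs, and two distinct blobs are adjacent unless they are anticomplete. It is shown in [20] that passing to $G^\circ$ creates no new induced linear forest. The analogous statement for sim-width is essentially due to Munaro and Yang [19]. We include the short proof.

**Lemma 5.** *Given a layout of $G$ of width at most $k$, where $k\ge1$, and a nonempty family $\mathcal X$ of blobs, one can compute in polynomial time a layout of $G^\circ[\mathcal X]$ of width at most $k$.*

*Proof.* Choose a vertex $p(X)\in X$ for each $X\in\mathcal X$. Replace each leaf $v$ by a binary tree whose leaves are the blobs $X$ with $p(X)=v$. Delete subtrees that contain no blob, and suppress nodes with one child.

The blobs below a node of an inserted tree form a clique, so at most one edge of an induced matching crosses its cut. Now let $x$ be an old node, and let $X_1Y_1,\dots,X_qY_q$ be an induced matching across its cut. The sets $X_i\cup Y_i$ are connected and pairwise anticomplete, and each meets both $V_x$ and $V\setminus V_x$. Taking one edge across the cut from each gives an induced matching of $G$. Hence $q\le k$. ∎

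By Lemma 5 and Theorem 1, given a layout of bounded width and a list of weighted blobs, we can find a maximum-weight subfamily of pairwise anticomplete blobs in polynomial time. For example, taking the balls of radius $d/2-1$ solves Max Weight Distance-$d$ Independent Set for every even $d\ge2$.

## 3 The Proof of Theorem 3

Section 3.1 contains two combinatorial lemmas, and Section 3.2 constructs the families $\mathcal R_x$. We regard $k$ as a constant and estimate the exponent at the end.

### 3.1 Structural Lemmas

Let $Y$ and $R$ be disjoint sets with $\mathrm{sim}(Y,R)\le j$, and let $J\subseteq R$ be independent. A set $Z\subseteq Y$ is *simple* (with respect to $J$ and $j$) if there is a set $D\subseteq J$ with $|D|\le j$ and $Z\cap N(J)\subseteq N(D)$.

**Lemma 6.** *Among any $j+1$ pairwise anticomplete subsets of $Y$, at least one is simple.*

*Proof.* Suppose that none of the pairwise anticomplete sets $Z_1,\dots,Z_{j+1}$ is simple. We choose edges $u_1v_1,\dots,u_{j+1}v_{j+1}$ in turn, with all $v_p$ in $J$ and the $u_p$ in different sets $Z_i$.

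At step $p$, let $J_p=J\setminus N(\{u_1,\dots,u_{p-1}\})$. Call a vertex a *candidate* if it lies in a set $Z_i$ not used so far, has a neighbour in $J$, and has no neighbour among $v_1,\dots,v_{p-1}$. A candidate exists, since $p-1\le j$ and no unused set is simple. Let $u_p$ be a candidate for which $N(u_p)\cap J_p$ is inclusion-wise minimal, and choose $v_p\in N(u_p)\cap J_p$.

To see that $v_p$ exists, we show by induction that every candidate at step $p$ has a neighbour in $J_p$. This is clear for $p=1$. A candidate $u$ at step $p+1$ was a candidate at step $p$, and it is not adjacent to $v_p$. So $N(u)\cap J_p\neq N(u_p)\cap J_p$, and by minimality $N(u)\cap J_p\not\subseteq N(u_p)$. Thus $u$ has a neighbour in $J_{p+1}$.

For $p<p'$, the choices ensure that $u_pv_{p'}$ and $u_{p'}v_p$ are non-edges. The vertices $u_p$ are pairwise non-adjacent, and so are the vertices $v_p$. We have found an induced matching of size $j+1$ between $Y$ and $R$, a contradiction. ∎

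The next lemma concerns rooted trees only. We count every node as its own ancestor and descendant. Define $g(0)=1$ and $g(e)=1+e\cdot g(e-1)$, so that $g(e)\le3\cdot e!$.

**Lemma 7.** *Suppose that each leaf $z$ of a rooted tree is assigned a set $\mathcal E_z$ of at most $e$ nodes, none of which is an ancestor of $z$. Let $U_z=\bigcup_{y\in\mathcal E_z}V_y$. Then there is a nonempty set $Z$ of at most $g(e)$ leaves with $\bigcap_{z\in Z}U_z=\emptyset$.*

*Proof.* We use induction on $e$. If $e=0$, any single leaf will do. Let $e\ge1$. By induction we may assume that some set $\mathcal E_z$ has exactly $e$ elements.

For a node $u$ and a leaf $z\in V_u$, let $\mathcal E_z^u$ be the set of descendants of $u$ in $\mathcal E_z$. No node of $\mathcal E_z$ is an ancestor of $u$, so
$$U_z\cap V_u=\bigcup_{y\in\mathcal E_z^u}V_y .$$
Choose a deepest node $u$ for which some $z_0\in V_u$ has $|\mathcal E_{z_0}^u|=e$. Every $y\in\mathcal E_{z_0}$ is a proper descendant of $u$. Hence $|\mathcal E_z^y|\le e-1$ for all $z\in V_y$.

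Apply the induction hypothesis to the subtree rooted at $y$, with the sets $\mathcal E_z^y$. This gives a set $Z_y$ of at most $g(e-1)$ leaves such that $\bigcap_{z\in Z_y}U_z$ is disjoint from $V_y$. Now $Z=\{z_0\}\cup\bigcup_{y\in\mathcal E_{z_0}}Z_y$ is as required. ∎

### 3.2 The Algorithm

A *chain* is a tuple $(B_1,\dots,B_m;R)$ of pairwise disjoint, possibly empty, subsets of $V$, where $0\le m\le n$. The sets $B_i$ are its *parts*. We write $B$ for their union and $B_E$ for the union of the parts with index in $E$. The notation $B_{\le i}$, $B_{\geq i}$ and $B_{>i}$ is analogous. The *width* of the chain is
$$\max_{1\le i\le m}\ \mathrm{sim}(B_{\le i},\,B_{>i}\cup R),$$
or $0$ if $m=0$. Nothing is assumed about the graph inside a part.

Let $I$ be an independent set of $G$. An *$e$-container* for $I$ is a set $X\subseteq B$ such that

- $X$ is anticomplete to $I\cap R$, and
- $(I\cap B)\setminus X$ meets at most $e$ parts.

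An *$e$-cover* of the chain is a family of subsets of $B$ that includes an $e$-container for every independent set of $G$. Define
$$e_0=0,\qquad e_j=2(j+1)(e_{j-1}+1).$$

**Proposition 8.** *For every fixed $j\ge0$, an $e_j$-cover of a given chain of width at most $j$ can be computed in polynomial time.*

**Outline.** The algorithm has two phases.

1. The *Branching Phase* proves Proposition 8 by induction on $j$. Step 1 treats chains in which the cuts between the parts have smaller width. Step 2 reduces the general case to Step 1.
2. The *Completion Phase* applies Proposition 8 along paths of the layout and uses Lemma 7 to eliminate the exceptional parts.

**Branching Phase.** If $j=0$, then $B$ is anticomplete to $R$, so $\{B\}$ is a $0$-cover. Let $j\ge1$, assume Proposition 8 for $j-1$, and put
$$d=(j+1)(e_{j-1}+1),\qquad\text{so that } e_j=2d.$$

**Step 1. Guessing where the non-simple pieces end.**

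**Lemma 9.** *Let $(Y_1,\dots,Y_m;R)$ be a chain such that $(Y_1,\dots,Y_m;\emptyset)$ has width at most $j-1$ and $\mathrm{sim}(Y,R)\le j$. Then a $(d-1)$-cover of it can be computed in polynomial time.*

*Proof.* For $0\le i\le m$, the chain $(Y_1,\dots,Y_i;Y_{>i})$ has width at most $j-1$. Compute an $e_{j-1}$-cover $\mathcal F_i$ of it. We output every set of the form
$$\Big(\bigcup_{p=0}^{q}\big(M_p\cap C_1\cap\dots\cap C_p\big)\Big)\setminus N(D),\tag{1}$$
where

- $0\le q\le j$ and each $M_p$ belongs to some $\mathcal F_i$,
- each $C_p$ equals $Y_{>i}\setminus N(K)$ for some $i$ and some $K\in\mathcal F_i$, and
- $D\subseteq R$ and $|D|\le j(j+1)$.

There are polynomially many such sets.

Let $I$ be an independent set and $J=I\cap R$. Simplicity refers to $J$ and $j$. For each $i$, fix an $e_{j-1}$-container $K_i\in\mathcal F_i$ for $I$, and let $K_i'=Y_{>i}\setminus N(K_i)$. Then $K_i$ is anticomplete to $K_i'$, and $I\cap Y_{>i}\subseteq K_i'$.

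Put $i_0=0$ and $W_0=Y$. Given $i_p$ and $W_p$, let $i_{p+1}$ be the smallest index $i$ with $i_p<i\le m$ for which $W_p\cap K_i$ is not simple, and put $W_{p+1}=W_p\cap K'_{i_{p+1}}$. If there is no such index, stop and put $q=p$ and $i_{q+1}=m+1$. For $0\le p\le q$ we have
$$I\cap Y_{>i_p}\subseteq W_p\subseteq Y_{>i_p}.$$

The $q$ non-simple sets $W_p\cap K_{i_{p+1}}$, for $0\le p<q$, are pairwise anticomplete. Indeed, the set with index $p$ lies in $K_{i_{p+1}}$, and all later ones lie in $K'_{i_{p+1}}$. By Lemma 6, $q\le j$.

For $0\le p\le q$, let $S_p=W_p\cap K_{i_{p+1}-1}$. If $i_{p+1}-1=i_p$, then $S_p$ is empty. Otherwise it is simple by the choice of $i_{p+1}$. Hence there is a set $D\subseteq J$ with $|D|\le j(j+1)$ such that $S_p\cap N(J)\subseteq N(D)$ for all $p$. The set
$$X=(S_0\cup\dots\cup S_q)\setminus N(D)$$
has the form (1) and is anticomplete to $J$.

It remains to count the parts met by $(I\cap Y)\setminus X$. As $D\subseteq I$, no vertex of $I$ lies in $N(D)$. Suppose that $i_p<i<i_{p+1}$. Then $I\cap Y_i\subseteq W_p$. Moreover, for each $p$, we have $I\cap Y_i\subseteq K_{i_{p+1}-1}$ for all but at most $e_{j-1}$ such indices $i$. Counting also $i_1,\dots,i_q$, at most
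$$q+(q+1)e_{j-1}\le d-1$$
parts are met. ∎

**Step 2. Guessing edges that span the chain.**

Let $(B_1,\dots,B_m;R)$ have width at most $j$. Consider an edge $ab$ with $a\in B_h$ and $b\in R$, and put $Y_i=B_i\setminus N[\{a,b\}]$ for $i>h$. For $h<i\le m$, any induced matching between $Y_{h+1}\cup\dots\cup Y_i$ and $Y_{>i}$ can be extended by $ab$ to an induced matching between $B_{\le i}$ and $B_{>i}\cup R$. So it has size at most $j-1$. Also, $\mathrm{sim}(Y,R)\le\mathrm{sim}(B,R)\le j$. Thus Lemma 9 applies to $(Y_{h+1},\dots,Y_m;R)$.

Let $\mathcal G$ be the union of the resulting covers over all edges $ab$ between $B$ and $R$. For every set $Q$ that is the union of at most $d+2$ members of $\mathcal G$ and at most $d+1$ vertices of $B$, we output
$$B\setminus N\big(R\setminus N(Q)\big).\tag{2}$$
This takes polynomial time. We show that the output is a $2d$-cover.

Fix an independent set $I$ and let $J=I\cap R$. A *target* is a vertex of $R$ with a neighbour in $I\cap B$. For a target $b$, define
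$$\mathrm{ind}(b)=\{i: b\text{ has a neighbour in }I\cap B_i\},\qquad h(b)=\min\mathrm{ind}(b).$$
Choose a neighbour $a\in I\cap B_{h(b)}$ of $b$. Every vertex of $(I\cap B_{>h(b)})\setminus N(b)$ lies outside $N[\{a,b\}]$. Hence the cover computed for $ab$ provides a set $X_b\in\mathcal G$, anticomplete to $J$, and a set $E_b$ of at most $d$ indices such that
$$(I\cap B_{\ge h(b)})\setminus N(b)\ \subseteq\ X_b\cup B_{E_b}.\tag{3}$$
Here $E_b$ consists of $h(b)$ and the at most $d-1$ exceptional indices from Lemma 9.

A target $b$ is *narrow* if $|\mathrm{ind}(b)|\le d$, and *wide* otherwise.

**Claim 1.** *There are a set $Q_1\in\mathcal G\cup\{\emptyset\}$, anticomplete to $J$, and a set $E^*$ of at most $2d$ indices such that every narrow target with a neighbour in $(I\cap B)\setminus B_{E^*}$ has a neighbour in $Q_1$.*

*Proof.* If there is no narrow target, take both sets empty. Otherwise, choose a narrow target $b$ with $h(b)$ minimum, and put $Q_1=X_b$ and $E^*=E_b\cup\mathrm{ind}(b)$.

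Let $v\in(I\cap B)\setminus B_{E^*}$ be adjacent to a narrow target. Then $v\in B_{\ge h(b)}$ by the choice of $b$. Also $v\notin N(b)$, since $\mathrm{ind}(b)\subseteq E^*$. By (3), $v\in Q_1$. ◇

For wide targets we use a greedy process. It may run for many rounds, but all except $d+1$ of them turn out to be redundant.

**Claim 2.** *There is a set $Q_2$, anticomplete to $J$, that is the union of at most $d+1$ members of $\mathcal G$ and at most $d+1$ vertices of $B$, and in which every wide target has a neighbour.*

*Proof.* We construct sets $H_1,H_2,\ldots\subseteq I\cap B$. In round $p$, consider the wide targets with no neighbour in $H_1\cup\dots\cup H_{p-1}$. If there are none, stop. Otherwise, let $b_p$ be one of them with $h(b_p)$ maximum, and write $h_p=h(b_p)$ and $E_p=E_{b_p}$. As $b_p$ is wide, it has a neighbour $v_p\in(I\cap B)\setminus B_{E_p}$. Define
$$H_p=\{v_p\}\cup\Big((I\cap B_{\ge h_p})\setminus\big(N(b_p)\cup B_{E_p}\big)\Big).$$
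By (3) and the definition of $h_p$,
$$H_p\subseteq X_{b_p}\cup\{v_p\}\qquad\text{and}\qquad H_p\subseteq (I\cap B_{\ge h_p})\setminus B_{E_p}.\tag{4}$$

Since $b_p$ has a neighbour in $H_p$, no target is chosen twice. So the process stops, say after $\ell$ rounds, and every wide target has a neighbour in $H=H_1\cup\dots\cup H_\ell$. If $\ell=0$, take $Q_2=\emptyset$. Assume $\ell\ge1$.

Let $p<p'$. The target $b_{p'}$ was available in round $p$, so $h_{p'}\le h_p$. Moreover, $b_{p'}$ has no neighbour in $H_p$. Therefore
$$H_p\setminus B_{E_{p'}}\subseteq H_{p'}.\tag{5}$$

For each index $i$ with $H\cap B_i\neq\emptyset$, let $\lambda(i)$ be the last round $p$ with $i\notin E_p$. By (4), such a round exists, and every $p$ with $H_p\cap B_i\ne\emptyset$ satisfies $p\le\lambda(i)$. By (5), it follows that $H\cap B_i\subseteq H_{\lambda(i)}$.

We have $\lambda(i)=\ell$ unless $i\in E_\ell$, so $\lambda$ takes at most $d+1$ values. Let $Q_2$ be the union of the sets $X_{b_p}\cup\{v_p\}$ over these values $p$. By (4), $H\subseteq Q_2$. Each $X_{b_p}$ is anticomplete to $J$, and so is each $v_p$, because $v_p\in I$. ◇

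Put $Q=Q_1\cup Q_2$ and $R'=R\setminus N(Q)$. Our output includes the set $X=B\setminus N(R')$ given by (2). As $Q$ is anticomplete to $J$, we have $J\subseteq R'$. Hence $X$ is anticomplete to $J$.

Let $v\in(I\cap B)\setminus B_{E^*}$. Every neighbour of $v$ in $R$ is a target, and by Claims 1 and 2 it has a neighbour in $Q$. So $v$ has no neighbour in $R'$, that is, $v\in X$. Thus $X$ is a $2d$-container for $I$. This proves Proposition 8. ∎

**Completion Phase.** Let $x$ be a node of a layout of width at most $k$. For $z\in V_x$, let $z=y_1,y_2,\dots,y_m=x$ be the path from $z$ up to $x$. For $i\ge2$, let $y_i'$ be the child of $y_i$ other than $y_{i-1}$. Consider the chain
$$\big(\{z\},V_{y_2'},\dots,V_{y_m'};\ V\setminus V_x\big).$$
Its cuts are the cuts $(V_{y_i},V\setminus V_{y_i})$ of the layout, so its width is at most $k$. Use Proposition 8 to compute an $e_k$-cover $\mathcal F^z$ of it.

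Let $\mathcal R_x$ consist of all unions of at most $g(e_k)$ members of $\bigcup_{z\in V_x}\mathcal F^z$ and at most $g(e_k)$ vertices of $V_x$.

Let $I$ be an independent set. For each $z\in V_x$, fix an $e_k$-container $X_z\in\mathcal F^z$ for $I$. Let $\mathcal E_z$ be the set of nodes $y_i'$ with $I\cap V_{y_i'}\not\subseteq X_z$. It has at most $e_k$ elements and contains no ancestor of $z$. In the notation of Lemma 7,
$$I\cap V_x\subseteq X_z\cup(I\cap\{z\})\cup U_z .$$

Apply Lemma 7 to the subtree rooted at $x$. It gives a set $Z$ of at most $g(e_k)$ leaves such that every vertex of $V_x$ lies outside $U_z$ for some $z\in Z$. Consequently,
$$A=(I\cap Z)\cup\bigcup_{z\in Z}X_z$$
contains $I\cap V_x$. It is anticomplete to $I\setminus V_x$ and belongs to $\mathcal R_x$.

Finally, we estimate the running time. Let $n^{c_j}$ bound the time, and hence the output size, in Proposition 8. Step 1 takes time $n^{O(jc_{j-1}+j^2)}$, so Step 2 gives
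$$c_j=O\big(e_j(jc_{j-1}+j^2)\big).$$
Since $e_j=2^{O(j\log j)}$, we get $c_k=2^{O(k^2\log k)}$. The Completion Phase multiplies the exponent by $O(g(e_k))$. We may therefore take $f(k)=2^{2^{O(k\log k)}}$, and Theorem 3 follows. ∎

## 4 The Proofs of Theorems 1 and 2

Both algorithms process the layout from the leaves up and keep a short list of partial solutions at each node. We compare sets first by weight, and break ties by the lexicographic order of their characteristic vectors. This is a total order, and we call its larger elements *better*. It has the following property:

$(*)$ If $Y$ is better than $Y'$, and $Z$ is disjoint from both, then $Y\cup Z$ is better than $Y'\cup Z$.

### 4.1 Colourable Subgraphs

*Proof of Theorem 1.* A *solution* is a set of pairs $(v,i)$ with $i\in L(v)$, in which each vertex occurs at most once and each colour class is independent. The pair $(v,i)$ has weight $\mathfrak w(v)$. For each node $x$ we compute a list $\mathcal L_x$ of solutions that use only vertices of $V_x$.

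At a leaf we list all such solutions. At a node $x$ with children $y$ and $y'$, a *candidate* is a solution that is the union of a member of $\mathcal L_y$ and a member of $\mathcal L_{y'}$. For every tuple $(A_1,\dots,A_r)\in\mathcal R_x^{\,r}$, we put in $\mathcal L_x$ the best candidate whose $i$th colour class lies in $A_i$ for all $i$, if there is one. By Theorem 3, the lists have polynomial size and are computed in polynomial time. We return the best member of the list at the root.

Let $\Phi$ be the best solution, with colour classes $I_1,\dots,I_r$, and let $\Phi_x$ be its restriction to $V_x$. We show by induction that $\Phi_x\in\mathcal L_x$. This holds at the leaves. At any other node $x$, the induction hypothesis shows that $\Phi_x$ is a candidate.

Choose a container $A_i\in\mathcal R_x$ for each $I_i$. Then $\Phi_x$ is eligible for the tuple $(A_1,\dots,A_r)$. Let $\Psi$ be the candidate kept for this tuple. As $A_i$ is anticomplete to $I_i\setminus V_x$ for all $i$, the set $\Psi\cup(\Phi\setminus\Phi_x)$ is a solution. If $\Psi\ne\Phi_x$, this solution is better than $\Phi$ by $(*)$, a contradiction. ∎

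### 4.2 Subgraphs of Bounded Treewidth

Here too there is a resemblance to [20]. We guess a bounded skeleton of the solution, after whose removal every remaining blob lies on one side of the cut. Small vertex covers of the crossing edges are used in a similar way in [5, 15].

Let $\mathcal R_x^*$ be the family of all sets
$$\bigcup_{p=1}^{r+1}\ \bigcap_{q=1}^{r+1}A_{pq}\qquad\text{with all }A_{pq}\in\mathcal R_x .$$
It has polynomial size. Put $s=2k(r+1)$.

**Lemma 10.** *Let $G[F]$ have treewidth at most $r$, and let $x$ be a node. Then there are $S\subseteq F$ with $|S|\le s$ and $A\in\mathcal R_x^*$ such that $A$ contains $(F\cap V_x)\setminus S$ and is anticomplete to $F\setminus(V_x\cup S)$.*

*Proof.* Let $M$ be a maximal matching among the edges of $G[F]$ that cross the cut at $x$, and let $S=V(M)$. Contracting the edges of $M$ in $G[S]$ gives a graph of treewidth at most $r$, which is $(r+1)$-colourable. Each colour class corresponds to an induced matching of $G$ across the cut. Hence $|M|\le k(r+1)$ and $|S|\le s$.

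By the maximality of $M$, the sets $(F\cap V_x)\setminus S$ and $F\setminus(V_x\cup S)$ are anticomplete. Partition the first into independent sets $I_1,\dots,I_{r+1}$ and the second into independent sets $J_1,\dots,J_{r+1}$, allowing empty classes. Each $I_p\cup J_q$ is independent, so it has a container $A_{pq}\in\mathcal R_x$. The set $\bigcap_qA_{pq}$ contains $I_p$ and is anticomplete to every $J_q$. The union of these sets over all $p$ is the required set $A$. ∎

A *boundaried graph* is a graph in which some vertices carry distinct labels. Two such graphs with the same labels are *glued* by taking their disjoint union, identifying equally labelled vertices and merging parallel edges. We need the following standard form of Courcelle's theorem.

**Theorem 11 ([8, 9]).** *For every $\mathsf{CMSO}_2$ sentence $\varphi$ and integer $s$, the boundaried graphs with labels from $\{1,\dots,s\}$ can be divided into finitely many types with the following properties.*

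1. *Graphs of the same type have the same labels. Gluing them to any one graph with these labels gives graphs that either all satisfy $\varphi$ or all fail it.*
2. *For fixed $r$, the type of a boundaried graph of treewidth at most $r$, and whether it satisfies $\varphi$, can be computed in polynomial time.*

*Proof of Theorem 2.* Having treewidth at most $r$ is characterized by finitely many excluded minors [21], so it is expressible in $\mathsf{CMSO}_2$. Let $\varphi$ be the conjunction of this property and $\psi$. For fixed $r$, the property can also be tested in polynomial time [22]. We label any set $S$ of at most $s$ vertices according to a fixed ordering of $V$.

At a leaf $v$, the list is $\{\emptyset,\{v\}\}$. At any other node $x$, the candidates are the unions of one member from the list of each child. Consider every triple $(S,A,\tau)$ in which $S\subseteq V$ has size at most $s$, $A\in\mathcal R_x^*$, and $\tau$ is a type. We put in $\mathcal L_x$ the best candidate $Y$, if there is one, such that

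- $Y\cap S=S\cap V_x$ and $Y\setminus S\subseteq A$, and
- $G[Y\cup S]$ has treewidth at most $r$ and, with boundary $S$, has type $\tau$.

At the root we return the best listed set that induces a graph satisfying $\varphi$, or report that there is none. The running time is polynomial by Theorems 3 and 11.

Suppose that a solution exists, and let $F$ be the best one. We show by induction that $F\cap V_x\in\mathcal L_x$. This is clear at the leaves. At any other node $x$, the set $F\cap V_x$ is a candidate by the induction hypothesis. Take $S$ and $A$ from Lemma 10, and let $\tau$ be the type of $G[(F\cap V_x)\cup S]$. Then $F\cap V_x$ is eligible for $(S,A,\tau)$.

Let $Y$ be the candidate kept for this triple, and put $F'=Y\cup(F\setminus V_x)$. Both $(F\cap V_x)\setminus S$ and $Y\setminus S$ lie in $A$, so both are anticomplete to $F\setminus(V_x\cup S)$. Thus $G[F]$ and $G[F']$ arise by gluing two graphs of type $\tau$ to the same graph $G[(F\setminus V_x)\cup S]$. It follows that $G[F']$ satisfies $\varphi$. By $(*)$ and the choice of $F$, we conclude that $Y=F\cap V_x$. ∎

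## 5 Conclusions

We showed that Max Weight Independent Set, and its generalizations to colourable subgraphs and to subgraphs of bounded treewidth, can be solved in polynomial time when a layout of bounded sim-width is given.

For mim-width, the containers at a cut can be found by looking at that cut alone. For sim-width, Theorem 3 has to use the other cuts as well. To see this, take a graph $\Gamma$ on a set $P$ and its complement on a copy $P'$ of $P$, and join each vertex to its copy. Then $\mathrm{sim}(P,P')=1$. A family of containers for this cut includes, for every independent set of $\Gamma$ and every clique disjoint from it, a set that contains the former and avoids the latter. Göös [14] proved that for some graphs $\Gamma$ every such family has superpolynomial size.

Two questions remain. First, can the exponent $f(k)$ be made polynomial in $k$? Second, can the assumption that a layout is given be removed, as it can for the quasipolynomial algorithm of [5]? Deciding whether the sim-width is at most a certain constant is NP-hard [4]. However, it would suffice to compute in polynomial time a layout whose width is bounded by some function of the sim-width.

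## References

1. T. Abrishami, M. Chudnovsky, M. Pilipczuk, P. Rzążewski, P. Seymour. Induced subgraphs of bounded treewidth and the container method. SODA 2021.
2. E. Balas, C. S. Yu. On graphs with polynomially solvable maximum-weight clique problem. *Networks* 19, 1989.
3. R. Belmonte, M. Vatshelle. Graph classes with structured neighborhoods and algorithmic applications. *Theoret. Comput. Sci.* 511, 2013.
4. B. Bergougnoux, É. Bonnet, J. Duron. Mim-width is paraNP-complete. ICALP 2025.
5. B. Bergougnoux, T. Korhonen, I. Razgon. New width parameters for independent set: one-sided-mim-width and neighbor-depth. WG 2023.
6. H. L. Bodlaender, F. V. Fomin, T. Korhonen. Finding sparse induced subgraphs on graphs of bounded induced matching treewidth. SODA 2026.
7. B.-M. Bui-Xuan, J. A. Telle, M. Vatshelle. Fast dynamic programming for locally checkable vertex subset and vertex partitioning problems. *Theoret. Comput. Sci.* 511, 2013.
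8. B. Courcelle. The monadic second-order logic of graphs I: Recognizable sets of finite graphs. *Inform. and Comput.* 85, 1990.
9. B. Courcelle, J. Engelfriet. *Graph Structure and Monadic Second-Order Logic.* Cambridge University Press, 2012.
10. M. Farber. On diameters and radii of bridged graphs. *Discrete Math.* 73, 1989.
11. F. V. Fomin, P. A. Golovach, J.-F. Raymond. On the tractability of optimization problems on $H$-graphs. *Algorithmica* 82, 2020.
12. E. Galby, P. T. Lima, A. Munaro, A. Nikabadi. Maximum list $r$-colorable induced subgraphs in $kP_3$-free graphs. arXiv:2505.00412, 2025.
13. P. Gartland, D. Lokshtanov, M. Pilipczuk, M. Pilipczuk, P. Rzążewski. Finding large induced sparse subgraphs in $C_{>t}$-free graphs in quasipolynomial time. STOC 2021.
14. M. Göös. Lower bounds for clique vs. independent set. FOCS 2015.
15. L. Jaffke, O. Kwon, J. A. Telle. Mim-width II: The feedback vertex set problem. *Algorithmica* 82, 2020.
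16. D. Y. Kang, O. Kwon, T. J. F. Strømme, J. A. Telle. A width parameter useful for chordal and co-comparability graphs. *Theoret. Comput. Sci.* 704, 2017.
17. P. T. Lima, M. Milanič, P. Muršič, K. Okrasa, P. Rzążewski, K. Štorgel. Tree decompositions meet induced matchings: beyond Max Weight Independent Set. ESA 2024.
18. V. Lozin, R. Mosca. Maximum regular induced subgraphs in $2P_3$-free graphs. *Theoret. Comput. Sci.* 460, 2012.
19. A. Munaro, S. Yang. On algorithmic applications of sim-width and mim-width of $(H_1,H_2)$-free graphs. *Theoret. Comput. Sci.* 955, 2023.
20. G. Paesani, D. Paulusma, P. Rzążewski. Feedback Vertex Set and Even Cycle Transversal for $H$-free graphs: finding large block graphs. *SIAM J. Discrete Math.* 36, 2022. arXiv:2105.02736.
21. N. Robertson, P. D. Seymour. Graph minors XX: Wagner's conjecture. *J. Combin. Theory Ser. B* 92, 2004.
22. S. Arnborg, D. G. Corneil, A. Proskurowski. Complexity of finding embeddings in a $k$-tree. *SIAM J. Algebraic Discrete Methods* 8, 1987.
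23. M. Vatshelle. *New Width Parameters of Graphs.* PhD thesis, University of Bergen, 2012.
24. N. Yolov. Minor-matching hypertree width. SODA 2018.
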